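\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\s}{{\bf S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cF}{\mathsf{F}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Lk}{Lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{On the Embeddability of Skeleta with Added Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
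Nevo and Wagner proved that adding a missing $d$-face to the $d$-skeleton of a PL $2d$-sphere destroys embeddability in $\s^{2d}$. We extend this to the optimal range of dimensions of sphere, face and skeleton, and to every complex that is a homology manifold along some chain spanning the boundary of the missing face. For $d\geq3$ we also determine which $d$-balls can be attached to the $d$-skeleton of a triangulated $2d$-sphere without losing embeddability.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

Van Kampen~\cite{vK} and Flores~\cite{Fl} showed that the $d$-skeleton $\Delta^{2d+2}_{\leq d}$ of the $(2d+2)$-simplex has no embedding in $\s^{2d}$. A \emph{missing $k$-face} of a complex is a set of $k+1$ vertices that is not a face, although all its proper subsets are. Nevo and Wagner found the following extension.

\begin{theorem}[{\cite[Theorem 1.2]{NW}}]\label{thmNW}
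If $M$ is a missing $d$-face of a piecewise linear \textup{(PL)} $2d$-sphere $\cS$, then $\cS_{\leq d}\cup\{M\}$ has no embedding in $\s^{2d}$.
\end{theorem}

Our main result replaces the PL sphere by an arbitrary complex subject to a local condition, and lets the three dimensions vary independently. Call a vertex \emph{$n$-regular} if its link is a $\Z_2$-homology $(n-1)$-sphere. An \emph{almost embedding} is a continuous map under which disjoint faces have disjoint images. We write $\overline M$ for the complex of all subsets of $M$.

\begin{theorem}\label{thmMain}
Let $\X$ be a finite simplicial complex and $M$ a missing $k$-face of $\X$, $k\geq1$. Suppose that $\partial M$ is the boundary of a $\Z_2$-chain of $\X$ all of whose vertices are $n$-regular. If
\[
j\geq\max\{n-k,\ n/2\},
\]
then $\K:=\X_{\leq j}\cup\overline M$ has no almost embedding in $\s^n$, and its van Kampen obstruction $o^n_{\Z_2}(\K)$ is nonzero.
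\end{theorem}

\begin{corollary}\label{corManifold}
Let $\X$ be a closed $\Z_2$-homology $2d$-manifold, $d\geq 1$, and let $M$ be a missing $d$-face whose boundary is null-homologous over $\Z_2$. Then $\X_{\leq d}\cup\{M\}$ has no embedding in $\s^{2d}$. In particular, this holds for every missing $d$-face of every triangulated $2d$-sphere.
\end{corollary}

The last sentence is Conjecture~1.3 of \cite{NW}. For that special case we claim only a new and elementary proof, because it is accessible through recent work on face rings. The equality $h_{d+1}(\cS)=h_d(\cS)$ forces a generic affine stress on $\cS_{\leq d}\cup\{M\}$. Adiprasito's Lefschetz theorem~\cite{Ad}, combined with \cite{AP}, then excludes PL embeddings, and hence all embeddings if $d\neq2$. Adiprasito and Hakavuori~\cite{AH} have since tied stresses directly to the $\Z_2$-valued obstruction, which carries this method over to almost embeddings. The count just mentioned is global and concerns the case $j=k$. As far as we know, Theorem~\ref{thmMain} in its generality and the four theorems below are new. Our proofs use neither face rings nor bistellar moves.

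The assumption that $\partial M$ bounds cannot be dropped (Remark~\ref{remBounds}). The range of $j$ is optimal for each PL sphere and each of its missing faces:

\begin{theorem}\label{thmRange}
Let $M$ be a missing $k$-face of a PL $n$-sphere $\cS$, $1\leq k\leq n$. Then $\cS_{\leq j}\cup\overline M$ embeds in $\s^n$ if and only if $j<\max\{n-k,\ n/2\}$.
\end{theorem}

For spheres with $n+3$ vertices this also follows from the criterion of Frick, Hu, Scheel and Simon~\cite{FHSS}.

For spheres, non-embeddability comes from a rigidity property. It is a homological analogue of Whitney's theorem on the uniqueness of plane embeddings of $3$-connected graphs. Here $\Lk$ is the linking number.

\begin{theorem}\label{thmLinking}
Let $\cS$ be a triangulated $n$-sphere, $n\geq 1$, let $\cS_{\leq\lceil n/2\rceil}\subseteq\Y\subseteq\cS$, and let $f$ be an almost embedding of $\Y$ in $\s^n$. Then there is an odd integer $\lambda$ such that
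\[
\Lk(f\alpha,f\beta)=\lambda\cdot\Lk_{\cS}(\alpha,\beta)
\]
for all vertex-disjoint reduced cycles $\alpha,\beta$ of $\Y$ with $\dim\alpha+\dim\beta=n-1$ and with coefficients in $\Z$ or in any $\Z_m$.
\end{theorem}

Segal and Spie\.z~\cite[Lemma 1.4]{SS} proved oddness of one linking number in certain complexes on $n+3$ vertices. Karasev and Skopenkov~\cite{KS} showed that ``odd'' cannot be improved to ``$\pm1$'' there; compare Remark~\ref{remLambda}.

Nevo and Wagner also glued a $d$-ball to $\cS_{\leq d}$ along an induced $(d-1)$-sphere, and proved that the result is not the $d$-skeleton of a $2d$-sphere \cite[Theorem 1.4]{NW}. We decide embeddability for any number of balls, attached along arbitrary spheres. Let $\cS[U]$ be the subcomplex induced on a vertex set $U$.

\begin{theorem}\label{thmBalls}
Let $\cS$ be a triangulated $2d$-sphere and let $\cL_1,\dots,\cL_m$ be subcomplexes homeomorphic to $\s^{d-1}$, with vertex sets $U_1,\dots,U_m$. Let $\K$ be obtained from $\cS_{\leq d}$ by adding a cone with a new apex over each $\cL_i$. If $d\geq3$, then $\K$ embeds in $\s^{2d}$ if and only if each class $[\cL_i]$ has finite odd order in $\widetilde H_{d-1}(\cS[U_i];\Z)$. The ``only if'' part holds for all $d\geq1$.
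\end{theorem}

An induced $\cL_i$ has infinite order, so the complexes of \cite[Theorem 1.4]{NW} do not embed at all. One cannot replace ``odd order'' by ``zero'' (Remark~\ref{remThree}). We make no claim about the ``if'' part for $d=2$.

Finally, \cite[Problem 1.6]{NW} asks, in part, whether the complexes in Theorem~\ref{thmNW} always contain a subdivided van Kampen--Flores complex. The negative answer suspected there is correct for $d\geq5$. We leave $d=2,3,4$ open.

\begin{theorem}\label{thmSubdivision}
For every $d\geq5$ there is a simplicial $(2d+1)$-polytope whose boundary $\cS$ has a missing $d$-face $M$ such that $\cS_{\leq d}\cup\{M\}$ contains no subdivision of $\Delta^{2d+2}_{\leq d}$.
\end{theorem}

Section~\ref{sec:Background} collects the tools. Theorems~\ref{thmLinking} and~\ref{thmBalls} are proved in Sections~\ref{sec:Linking} and~\ref{sec:Balls}. Section~\ref{sec:Main} localizes the argument of Section~\ref{sec:Linking} to obtain Theorem~\ref{thmMain}, and then shows sharpness. Section~\ref{sec:Subdivision} contains the proof of Theorem~\ref{thmSubdivision}.

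\section{Background}\label{sec:Background}

Complexes are finite and contain the empty face. Simplicial chain complexes are augmented unless stated otherwise. We write $\X-W$ for the subcomplex of faces disjoint from $W$, and $C(\X,\Y)$ for a relative chain complex.

\paragraph{Homology spheres.}
A \emph{$\Z_2$-homology $m$-sphere} is a complex in which the link of every face $\rho$, including $\emptyset$, has the $\Z_2$-homology of $\s^{m-|\rho|}$. A \emph{closed $\Z_2$-homology $n$-manifold} is a complex all of whose vertices are $n$-regular. If $\sigma$ is a nonempty face of a $\Z_2$-homology sphere $\cS$, then $\cS-\sigma$ is $\Z_2$-acyclic by Alexander duality. If $\cS$ is a triangulated sphere, then $\cS-\sigma$ is $\Z$-acyclic. We need a relative form of this. The case $\sigma'=\sigma$ is standard; see for instance \cite[\S3.1]{AH}.

\begin{lemma}\label{lemLocal}
Let $\sigma\in\X$ and let $\sigma'\subseteq\sigma$ be a nonempty set of $n$-regular vertices. Consider $C(\X-(\sigma\setminus\sigma'),\X-\sigma)$ over $\Z_2$. If $\sigma'\neq\sigma$, it is acyclic. If $\sigma'=\sigma$, its homology is $\Z_2$, lies in degree $n$, and is generated by the sum of the $n$-faces that meet $\sigma$.
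\end{lemma}

\begin{proof}
A basis is given by the faces $\tau$ with $\emptyset\neq\tau\cap\sigma\subseteq\sigma'$. Filter by $|\tau\cap\sigma|$. The graded pieces are indexed by the nonempty $\rho\subseteq\sigma'$, and the piece of $\rho$ is the chain complex of $\lk(\rho,\X)-(\sigma\setminus\rho)$, shifted up by $|\rho|$. The link is a homology $(n-|\rho|)$-sphere having $\sigma\setminus\rho$ as a face. So the piece is acyclic if $\rho\neq\sigma$, and it has homology $\Z_2$ in degree $n$ if $\rho=\sigma$. If $\sigma'=\sigma$, each $(n-1)$-face meeting $\sigma$ lies in exactly two $n$-faces. The stated sum is therefore a nonzero cycle of top degree.
\end{proof}

\paragraph{Deleted joins and linking numbers.}
For subcomplexes $\cP,\cP'$ of a complex, let
\[
J(\cP,\cP')=\{\sigma*\tau:\ \sigma\in\cP,\ \tau\in\cP',\ \sigma\cap\tau=\emptyset\}.
\]
This is a subcomplex of the join of disjoint copies of $\cP$ and $\cP'$. Either factor may be empty, and $\dim(\sigma*\tau)=\dim\sigma+\dim\tau+1$. We extend $*$ bilinearly to chains, so that $\partial(x*y)=\partial x*y\pm x*\partial y$. The \emph{deleted join} $J(\K)=J(\K,\K)$ carries the free involution $t$ that swaps the factors.

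An almost embedding $f$ of $\K$ in $\s^n\subseteq\R^{n+1}$ gives the equivariant map
\[
\gamma_f:J(\K)\to\s^n,\qquad
(1-r)x+ry\ \mapsto\ \frac{(1-r)f(x)-rf(y)}{\|(1-r)f(x)-rf(y)\|}.
\]
Let $\alpha,\beta$ be vertex-disjoint reduced cycles over $R=\Z$ or $\Z_m$ whose dimensions add up to $n-1$. Then $\alpha*\beta$ is an $n$-cycle of $J(\K)$. Up to a universal sign, which we ignore, their linking number is
\begin{equation}\label{eqLk}
\Lk(f\alpha,f\beta)=(\gamma_f)_*[\alpha*\beta]\in H_n(\s^n;R)=R;
\end{equation}
compare \cite{DG}. For a triangulated sphere $\cS$ we define $\Lk_\cS$ by means of a fixed homeomorphism $h:\cS\to\s^n$. By Alexander duality, every class in $\widetilde H^{i}(\cS[U];R)$ is given by linking with an $(n-1-i)$-cycle of $\cS-U$.

\paragraph{The van Kampen obstruction.}
The \emph{deleted product} $D(\K)$ is the union of the cells $\sigma\times\tau$ over all pairs of disjoint nonempty faces. A free $\Z_2$-complex $E$ has a classifying map $E/\Z_2\to\R P^\infty$. Let
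\[
\varpi(E)\in H^1(E/\Z_2;\Z_2),\qquad \vartheta(E)\in H^{2d}(E/\Z_2;\Z)
\]
be the pullbacks of the nonzero classes in these degrees. Note that $2\vartheta(E)=0$. The $\Z_2$-valued van Kampen obstruction is $o^n_{\Z_2}(\K)=\varpi(D(\K))^n$. The integral obstruction $\vartheta(D(\K))$ vanishes if $\K$ embeds in $\R^{2d}$, and there is the following converse.

\begin{theorem}[van Kampen, Shapiro, Wu; see \cite{FKT,Me}]\label{thmComplete}
If $\dim\K=d\geq3$ and $\vartheta(D(\K))=0$, then $\K$ has a PL embedding in $\R^{2d}$.
\end{theorem}

To detect the obstruction we use the chains familiar from homological proofs of the Borsuk--Ulam theorem~\cite{Wa}. On $\Z_2$-chains of $E$ put $s=1+t$, so that $s^2=0$. A \emph{Smith sequence of length $m$} consists of simplicial or singular chains $c_0,\dots,c_m$ such that $c_0$ is a point and $\partial c_i=sc_{i-1}$ for $1\leq i\leq m$. Their projections $\bar c_i$ to $E/\Z_2$ are cycles. The connecting map of the transfer sequence is the cap product with $\varpi(E)$, and it sends $[\bar c_i]$ to $[\bar c_{i-1}]$. Hence $\varpi(E)^m\neq0$. In particular, $\s^n$ has no Smith sequence of length $n+1$.

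\begin{lemma}\label{lemSmith}
If $J(\K)$ has a Smith sequence of length $n+1$, then $\K$ has no almost embedding in $\s^n$, and $o^n_{\Z_2}(\K)\neq0$.
\end{lemma}

\begin{proof}
A map $\gamma_f$ would carry the sequence to $\s^n$, which is impossible. For the second assertion, cover $J(\K)$ by the invariant open sets $\{r\neq1/2\}$ and $\{0<r<1\}$, where $r$ is the join parameter. The first is a trivial double cover of its quotient, so $\varpi$ vanishes there. The second has $D(\K)$ as an equivariant deformation retract. If $\varpi^n$ vanished there, the product $\varpi\cdot\varpi^n$ would vanish on $J(\K)/\Z_2$, a contradiction.
\end{proof}

\section{Warm-up: Proof of Theorem \ref{thmLinking}}\label{sec:Linking}

Acyclicity of complements of faces was used by Kishimoto and Matsushita~\cite{KM} to extend the van Kampen--Flores theorem to skeleta of homology spheres. We use it to show that the middle skeleton already carries the homology of the deleted join up to degree $n$.

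\begin{proposition}\label{propJoin}
Let $\cS$ and $\Y$ be as in Theorem~\ref{thmLinking}. The inclusion $\emptyset*\cS\subseteq J(\cS)$ induces isomorphisms in integral homology in all degrees. The inclusion $J(\Y)\subseteq J(\cS)$ does so in degrees at most $n$.
\end{proposition}

\begin{proof}
For a subcomplex $\cP\subseteq\cS$, filter $C(J(\cP,\cS),\emptyset*\cS)$ by the dimension of the first factor. The graded pieces are shifted chain complexes of $\cS-\sigma$ with $\emptyset\neq\sigma\in\cP$, so they are acyclic. It follows that both inclusions
\[
\emptyset*\cS\subseteq J(\Y,\cS)\subseteq J(\cS)
\]
are homology isomorphisms. By symmetry, $B=C(J(\cS),J(\cS,\Y))$ is acyclic.

Now $A=C(J(\Y,\cS),J(\Y))$ is a subcomplex of $B$. The quotient $B/A$ is spanned by faces $\sigma*\tau$ with $\sigma,\tau\notin\Y$, and these have dimension at least $2(\lceil n/2\rceil+1)+1\geq n+3$. Thus $H_i(A)\cong H_{i+1}(B/A)=0$ for $i\leq n+1$. So $J(\Y)\subseteq J(\Y,\cS)$ is a homology isomorphism in degrees at most $n$.
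\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLinking}]
By the proposition, $\widetilde H_i(J(\Y);\Z)$ is $0$ for $i<n$ and $\Z$ for $i=n$. The map $\gamma_h$ is defined on all of $J(\cS)$ and equals $-h$ on $\emptyset*\cS$. Hence it induces an isomorphism $H_n(J(\Y);\Z)\to H_n(\s^n;\Z)$, and $(\gamma_f)_*=\lambda(\gamma_h)_*$ on this group for some integer $\lambda$. By universal coefficients the same equation holds over $\Z_m$. Now (\ref{eqLk}) gives the formula.

Since $\widetilde H_i(J(\Y);\Z_2)=0$ for $i<n$, we can choose a Smith sequence $c_0,\dots,c_n$ in $J(\Y)$ one term at a time. If $\lambda$ were even, the cycle $\gamma_f(sc_n)$ would bound, and $\s^n$ would have a Smith sequence of length $n+1$. So $\lambda$ is odd.
\end{proof}

\begin{remark}\label{remLambda}
If $n=2d\geq6$ and $\Y=\cS_{\leq d}$, every odd $\lambda$ is attained by an embedding. For an embedding $g$ of $\Y$ in $\R^{2d}$, linking numbers are the degrees, on the cycles $\alpha\times\beta$, of the Gauss map $D(\Y)\to\s^{2d-1}$ that sends $(x,y)$ to the direction of $g(x)-g(y)$. Compose the Gauss map of the given embedding with an odd self-map of $\s^{2d-1}$ of degree $\lambda$. By Weber's theorem~\cite{We}, for $d\geq 3$ every equivariant map $D(\Y)\to\s^{2d-1}$ is equivariantly homotopic to the Gauss map of an embedding.
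\end{remark}

\section{Proof of Theorem \ref{thmBalls}}\label{sec:Balls}

Put $\Y=\cS_{\leq d}$. Let $\cB_i$ be the cone over $\cL_i$ and let $\alpha_i$ be a fundamental cycle of $\cL_i$.

\begin{proof}[Proof of the ``only if'' part]
Let $f$ embed $\K$ in $\s^{2d}$, and suppose that $[\alpha_i]$ does not have finite odd order. The group $\widetilde H_{d-1}(\cS[U_i];\Z)$ is finitely generated, so it has a homomorphism to some $R=\Z_{2^l}$ that does not kill $[\alpha_i]$. By universal coefficients and Alexander duality, there is a $d$-cycle $\beta$ of $\cS-U_i$ over $R$ with $\Lk_\cS(\alpha_i,\beta)\neq0$. Odd numbers are units of $R$, so Theorem~\ref{thmLinking} gives $\Lk(f\alpha_i,f\beta)\neq0$. But $\alpha_i$ bounds in $\cB_i$, which is disjoint from $\beta$. Thus $\alpha_i*\beta$ bounds in $J(\K)$, contradicting~(\ref{eqLk}).
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Give $\K$ the coarser regular cell structure $\widehat\K$ whose closed cells are the nonempty faces of $\Y$ and the balls $\cB_i$. Let $\widehat D\subseteq D(\K)$ be the union of all products of two disjoint closed cells of $\widehat\K$. By Theorem~\ref{thmComplete}, the following two claims suffice.

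\begin{claim}
The restriction $H^{2d}(D(\K)/\Z_2;\Z)\to H^{2d}(\widehat D/\Z_2;\Z)$ is injective.
\end{claim}

Applying $\mathrm{Hom}(-,\Q/\Z)$, it is enough to show that every $2d$-cycle of $D(\K)/\Z_2$ with coefficients in $\Q/\Z$ is supported in $\widehat D/\Z_2$. Lift such a cycle by the transfer to a cycle $\omega=\sum_\sigma\sigma\times\omega_\sigma$ of $D(\K)$, where $\sigma$ runs over the $d$-faces. Each $\omega_\sigma$ is a $d$-cycle of $\K$. Orient the $d$-faces of each $\cB_i$ coherently. A $d$-cycle of $\K$ then has the same coefficient on all $d$-faces of $\cB_i$. The same argument applies in the first factor. So $\omega$ has constant coefficients on each product of two $d$-cells of $\widehat\K$. If the two cells meet, they contain two $d$-faces that meet, and the constant is zero. This proves the claim.

\begin{claim}
$\vartheta(\widehat D)=0$.
\end{claim}

Let $\Lambda$ be the ring of rationals with odd denominator. By assumption, $\alpha_i=\partial a_i$ for a $d$-chain $a_i$ of $\cS[U_i]$ over $\Lambda$. Define a chain map $\psi:C(\widehat\K;\Lambda)\to C(\Y;\Lambda)$ to be the identity on $\Y$ and to send $\cB_i$ to $a_i$. The image of a cell uses only vertices of that cell. Therefore $\psi\otimes\psi$ restricts to an equivariant, augmentation-preserving chain map
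\[
C(\widehat D;\Lambda)\to C(D(\Y);\Lambda).
\]
The complex $C(\widehat D;\Lambda)$ is free over $\Lambda[\Z_2]$ in nonnegative degrees, and $\s^\infty$ is acyclic. So any two equivariant, augmentation-preserving chain maps $C(\widehat D;\Lambda)\to C(\s^\infty;\Lambda)$ are equivariantly chain homotopic. Consequently, over $\Lambda$, the class $\vartheta(\widehat D)$ is the pullback of $\vartheta(D(\Y))$. The latter is zero because $\Y$ embeds in $\R^{2d}$. Thus $\vartheta(\widehat D)$ has odd order. It is also killed by $2$, so it vanishes.
\end{proof}

\begin{remark}\label{remThree}
Order $3$ occurs for every $d\geq3$. Triangulate the Moore space $\s^{d-1}\cup_3 e^d$ so that its bottom sphere is the boundary of a missing $d$-face. Take a long stacked $d$-ball without interior vertices, with boundary $\cL$, and replace one $d$-face by this Moore space. Identify the new vertices with vertices of $\cL$ that are far from each other and from the replaced face. This last step changes only $H_1$. We obtain a complex $\cP$ on the vertex set of $\cL$ with $H_d(\cP;\Z)=0$, in which $[\cL]$ generates $H_{d-1}(\cP;\Z)=\Z_3$.

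Since $\cP$ has no nonzero $d$-cycle over $\Z_2$, the group $H^{2d}(D(\cP)/\Z_2;\Z)$ has odd order. So $\cP$ has a PL embedding in $\s^{2d}$. By \cite{AP}, a complex with such an embedding is a subcomplex of a triangulation $\cS$ of $\s^{2d}$. Stellar subdivisions at the faces outside $\cP$ make $\cP$ induced. By Theorem~\ref{thmBalls}, the union of $\cS_{\leq d}$ and the cone over $\cL$ embeds in $\s^{2d}$. Yet the given embedding of $\cS_{\leq d}$ does not extend over the cone, since $\cL$ links a $\Z_3$-cycle.
\end{remark}

\section{Van Kampen's Obstruction and Regular Vertices}\label{sec:Main}

In this section all chains have coefficients in $\Z_2$.

\paragraph{The assumptions.}
Let $\X,M,k,n,j$ be as in Theorem~\ref{thmMain}. Write $\partial M$ for the complex of proper subsets of $M$, and $\alpha$ for the sum of its $(k-1)$-faces. Let $a$ be a chain with $\partial a=\alpha$ whose vertex set $U$ consists of $n$-regular vertices. Then $M\subseteq U$ and $1\leq k\leq n$; in particular $j\geq1$.

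The set $M$ lies in one component of $\X[U]$. For $k\geq2$ this holds because $\partial M$ is connected, and for $k=1$ because $\alpha$ bounds in $\X[U]$. Discarding the other components, we may assume that $\X[U]$ is connected. Put
\[
\Y=\X_{\leq j}\cup\partial M,\qquad\text{so that}\qquad\K=\Y\cup\{M\}.
\]

We no longer control the homology of $J(\Y)$. Instead we compare it with a complex in which the two factors may meet, but only inside $U$. For subcomplexes $\cP,\cP'\subseteq\X$ let
\begin{align*}
T(\cP,\cP')&=\{\sigma*\tau:\ \sigma\in\cP,\ \tau\in\cP',\ \sigma\cap\tau\subseteq U\},\\
Q(\cP,\cP')&=C\big(T(\cP,\cP'),J(\cP,\cP')\big).
\end{align*}
A basis of $Q(\cP,\cP')$ consists of the faces $\sigma*\tau$ with $\emptyset\neq\sigma\cap\tau\subseteq U$.

\begin{lemma}\label{lemThom}
For every subcomplex $\cP\subseteq\X$ there are isomorphisms
\[
H_{i-n-1}(\cP[U])\cong H_i(Q(\cP,\X)),
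\]
with unreduced homology on the left. They are induced by chain maps that commute with inclusions of subcomplexes.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of the $n$-faces of $\X$ that meet $U$. By regularity, no face of $\partial\mu$ meets $U$. So for $\sigma\in\cP[U]$ the chain $\sigma*\partial\mu$ is zero in $Q(\cP,\X)$, and so is $\emptyset*\mu$. Hence $\sigma\mapsto\sigma*\mu$ is a chain map of degree $n+1$ from the unaugmented chain complex of $\cP[U]$ to $Q(\cP,\X)$.

Filter both sides by $\dim\sigma$. The graded piece of $Q(\cP,\X)$ with first factor $\sigma$ is a shift of $C(\X-(\sigma\setminus U),\X-\sigma)$. It is zero if $\sigma\cap U=\emptyset$. Otherwise Lemma~\ref{lemLocal} applies with $\sigma'=\sigma\cap U$. The piece is acyclic unless $\sigma\subseteq U$, and in that case its homology is $\Z_2$, generated by $\sigma*\mu$. So the map is a homology isomorphism on the graded pieces, and therefore on the whole complexes.
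\end{proof}

Since $j\geq1$, the complexes $\Y[U]$ and $\X[U]$ have the same connected graph. The lemma therefore gives
\begin{gather}
H_i(Q(\Y,\X))=0\quad\text{for } i\leq n,\label{eqLow}\\
H_{n+1}(Q(\Y,\X))\cong H_{n+1}(Q(\X,\X))=\Z_2,\label{eqTop}\\
H_i\big(Q(\X,\X)/Q(\Y,\X)\big)=0\quad\text{for } i\leq n+2.\label{eqRel}
\end{gather}
For an $(n+1)$-cycle $z$ of $Q(\X,\X)$, let $\iota(z)\in\Z_2$ be its homology class. It plays the role of an intersection number. Let
\[
\delta:H_{n+1}(Q(\Y,\Y))\to H_n(J(\Y))
\]
be the connecting map of the pair $(T(\Y,\Y),J(\Y))$.

\begin{lemma}\label{lemSkeleton}
We have $H_i(Q(\Y,\Y))=0$ for $i\leq n$. If $z\in H_{n+1}(Q(\Y,\Y))$ and $\iota(z)=0$, then $\delta(z)=0$.
\end{lemma}

\begin{proof}
Consider
\[
A=Q(\Y,\X)/Q(\Y,\Y)\ \subseteq\ B=Q(\X,\X)/Q(\X,\Y).
\]
By (\ref{eqRel}) and symmetry, $H_i(B)=0$ for $i\leq n+2$. So the connecting map $H_{i+1}(B/A)\to H_i(A)$ is onto for these $i$. The quotient $B/A$ is spanned by basis elements $\sigma*\tau$ with $\sigma,\tau\notin\Y$. They have dimension at least $2j+3\geq n+3$. Hence $H_i(A)=0$ for $i\leq n+1$.

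If such an element has dimension exactly $n+3$, then $\dim\sigma=\dim\tau=j+1$, so $\partial\sigma$ and $\partial\tau$ are chains of $\Y$. Its boundary in $B$ is then $\partial\sigma*\tau$. Thus $H_{n+2}(A)$ is spanned by the classes of these chains $\partial\sigma*\tau$.

Now use the exact sequence
\[
H_{i+1}(A)\to H_i(Q(\Y,\Y))\to H_i(Q(\Y,\X)).
\]
For $i\leq n$ the outer groups vanish, by the above and by (\ref{eqLow}). For $i=n+1$ the second map is $\iota$, by (\ref{eqTop}). Its kernel is therefore spanned by the classes of the chains $\partial(\partial\sigma*\tau)=\partial\sigma*\partial\tau$. Each of these is an absolute cycle of $T(\Y,\Y)$, so $\delta$ kills its class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
We show that the image of $\delta$ dies in $J(\K)$, and use this to build a Smith sequence of length $n+1$.

\paragraph{Step 1: A cycle linked with $\partial M$.}
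Since $M\subseteq U$ and $\partial\alpha=0$, the assignment $\tau\mapsto\alpha*\tau$ is a chain map
\[
C(\X,\X-M)\to Q(\partial M,\X)
\]
of degree $k$. Filter both sides by $\dim\tau$. If $\tau$ meets $M$, the graded piece with second factor $\tau$ is a shift of $C(\partial M,\partial M-\tau)$. Because $M$ is not a face of $\X$, the set $M\setminus\tau$ is nonempty, and $\partial M-\tau$ is the full simplex on it. So the homology of this piece is $\Z_2$, generated by $\alpha*\tau$. The chain map is thus a homology isomorphism.

By Lemma~\ref{lemThom}, the map $\iota$ on $H_{n+1}(Q(\partial M,\X))$ corresponds to the surjection $H_0(\partial M)\to H_0(\X[U])$. Hence there is an $(n-k+1)$-chain $b$ of $\X$ such that
\[
\beta:=\partial b\ \text{ is a chain of }\X-M\qquad\text{and}\qquad\iota(\alpha*b)=1.
\]
As $n-k\leq j$, the cycle $\beta$ lies in $\Y$. So $\alpha*\beta$ is an $n$-cycle of $J(\Y)$.

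\paragraph{Step 2: The image of $\delta$ dies in $J(\K)$.}
There is a chain $q$ of $T(\Y,\Y)$ with $\partial q=\alpha*\beta$ and $\iota(q)=1$. If $k>j$, then $\dim b\leq n-j\leq j$, and we take $q=\alpha*b$. If $k\leq j$, then $a$ is a chain of $\Y[U]$, and we take $q=a*\beta$. In this case $\iota(q)=1$ because $a*b$ is a chain of $T(\X,\X)$ with boundary $\alpha*b+a*\beta$.

By Lemma~\ref{lemSkeleton}, the image of $\delta$ is spanned by $\delta[q]=[\alpha*\beta]$. Since $\beta$ avoids $M$, the chain $M*\beta$ lies in $J(\K)$, and its boundary is $\alpha*\beta$. So every class in the image of $\delta$ becomes zero in $H_n(J(\K))$.

\paragraph{Step 3: The Smith sequence.}
Fix $v\in U$. Define chains of $T(\Y,\Y)$ by
\[
e_0=v*\emptyset,\qquad e_1=v*v,\qquad e_i=0\quad(i\geq2).
\]
They satisfy $\partial e_i=se_{i-1}$ for all $i\geq1$. We push this sequence into $J(\Y)$. More precisely, for $0\leq i\leq n$ we construct $(i+1)$-chains $g_i$ of $T(\Y,\Y)$ such that
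\[
c_i:=e_i+sg_{i-1}+\partial g_i
\]
is a chain of $J(\Y)$. Start with $g_{-1}=g_0=0$. Suppose that $1\leq i\leq n+1$ and that $g_0,\dots,g_{i-1}$ have been chosen. Since $s^2=0$,
\begin{equation}\label{eqPush}
\partial(e_i+sg_{i-1})=s(e_{i-1}+\partial g_{i-1})=sc_{i-1}.
\end{equation}
The right-hand side lies in $J(\Y)$, so $e_i+sg_{i-1}$ is an $i$-cycle of $Q(\Y,\Y)$. If $i\leq n$, it bounds there by Lemma~\ref{lemSkeleton}. This provides $g_i$, and (\ref{eqPush}) gives $\partial c_i=sc_{i-1}$.

For $i=n+1$, equation (\ref{eqPush}) says that $[sc_n]$ lies in the image of $\delta$. By Step~2, $sc_n=\partial c_{n+1}$ for a chain $c_{n+1}$ of $J(\K)$. So $c_0,\dots,c_{n+1}$ is a Smith sequence in $J(\K)$, and Lemma~\ref{lemSmith} completes the proof.
\end{proof}

Corollary~\ref{corManifold} is the case $n=2d$, $j=k=d$, with all vertices regular.

\begin{proof}[Proof of Theorem~\ref{thmRange}]
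All vertices of $\cS$ are $n$-regular, and $\partial M$ bounds because $k\leq n$. So Theorem~\ref{thmMain} excludes an embedding when $j\geq\max\{n-k,n/2\}$.

Suppose that $j<n/2$. Take a cyclic $(n+1)$-polytope with as many vertices as $\cS$. Every set of at most $\lfloor(n+1)/2\rfloor$ of its vertices is a face, and $j+1\leq\lfloor(n+1)/2\rfloor$. Label its vertices by those of $\cS$ so that $M$ lies in a facet. Its boundary then contains $\cS_{\leq j}\cup\overline M$.

Suppose that $n/2\leq j<n-k$. Then $k<n/2\leq j$, so $\partial M\subseteq\cS_{\leq j}$. Extend the inclusion of $\partial M$ in the PL sphere $\cS$ to a PL map of $\overline M$, in general position relative to $\partial M$ and with respect to $\cS_{\leq j}$ (see \cite[Chapter 5]{RS}). As $2k<n$ and $j+k<n$, the interior of $M$ is embedded and misses $\cS_{\leq j}$.
\end{proof}

\begin{remark}\label{remBounds}
Corollary~\ref{corManifold} fails for every $d\geq2$ if $\partial M$ is not required to bound. Let $\X$ be the staircase triangulation of $\partial\Delta^d\times\partial\Delta^{d+2}$. For a vertex $w$ of the second factor, $M=\Delta^d\times\{w\}$ is a missing $d$-face. The projection to the second factor maps $\X_{\leq d}$ into the $d$-skeleton. Remove from $\partial\Delta^{d+2}$ a small open ball inside a facet containing $w$. This leaves a $(d+1)$-ball $N$. Let $I\subseteq N$ be a segment in that facet from $w$ to a nearest point $p\in\partial N$. Then
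\[
\X_{\leq d}\cup(\partial\Delta^d\times I)\cup(\Delta^d\times\{p\})\ \subseteq\ \partial(\Delta^d\times N)\cong\s^{2d}
\]
is a copy of $\X_{\leq d}\cup\{M\}$.
\end{remark}

\section{Relation to the van Kampen--Flores complex}\label{sec:Subdivision}

We now show that, even for polytopes, the results above cannot be obtained by finding a subdivided $\Delta^{2d+2}_{\leq d}$.

\begin{proof}[Proof of Theorem~\ref{thmSubdivision}]
Take disjoint sets $V_1,\dots,V_5$ of sizes
\[
3,\quad d-2,\quad 2,\quad d-1,\quad 2,
\]
with $2d+4$ elements in all. Put $T_i=V_i\cup V_{i+1}$, with indices modulo $5$. Place the elements of $V_i$ at the $i$th vertex of a regular pentagon centered at the origin. This is the Gale diagram of a simplicial $(2d+1)$-polytope \cite[\S\S5.4, 6.3]{Gr}. A set is a face of its boundary $\cS$ exactly when its complement meets every open half-plane bounded by a line through the origin, that is, when the set contains no $T_i$. So the missing faces of $\cS$ are $T_1,\dots,T_5$, of sizes
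\[
d+1,\quad d,\quad d+1,\quad d+1,\quad 5.
\]
Let $M=T_1$ and $\K=\cS_{\leq d}\cup\{M\}$. The sets $T_2,\dots,T_5$ are non-faces of $\K$ with at most $d+1$ elements each.

Suppose that $\K$ contains a subdivision $\cF'$ of $\cF=\Delta^{2d+2}_{\leq d}$. Exactly one vertex $v$ of $\K$ is not a vertex of $\cF$. Any of $T_2,\dots,T_5$ that avoids $v$ is a face of $\cF$, and so must have been subdivided. These four sets have no common element, so $\cF'\neq\cF$. Having only one new vertex, $\cF'$ is the stellar subdivision of $\cF$ at a face $\rho$ with $|\rho|\geq2$, and $v$ is the new vertex. Two facts follow.
\begin{enumerate}
\item[(i)] Each of $T_2,\dots,T_5$ that avoids $v$ contains $\rho$.
\item[(ii)] If $\tau\in\cF$ is disjoint from $\rho$ and $|\tau|+|\rho|\leq d+1$, then $\tau\cup\{v\}\in\K$.
\end{enumerate}
If $v$ lies in $V_1$, $V_2$ or $V_4$, then it avoids the disjoint pair $\{T_2,T_4\}$, $\{T_3,T_5\}$ or $\{T_2,T_5\}$, respectively. This contradicts (i).

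If $v\in V_3$, then (i) gives $\rho\subseteq T_4\cap T_5=V_5$, so $\rho=V_5$. Since $|T_2\setminus\{v\}|+|\rho|=d+1$, (ii) gives $T_2\in\K$, a contradiction.

If $v\in V_5$, then in the same way $\rho=T_2\cap T_3=V_3$. Since $|T_5\setminus\{v\}|+|\rho|=6\leq d+1$, (ii) gives $T_5\in\K$, again a contradiction.
\end{proof}

\end{document}
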